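\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{introquestion}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ponec}{\mathbb{P}^1_{\C}}
\newcommand{\ponel}{\mathbb{P}^1_{\LL}}
\newcommand{\berk}{\mathbb{P}^{1,an}_{\LL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}

\title{A uniform Fatou--Shishikura inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multipliers, Fatou--Shishikura inequality, Puiseux series}
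\subjclass[2020]{Primary: 37F10; Secondary: 37P50}

\begin{abstract}
We prove that a rational map of degree $d$ has at most $4d-4$ cycles of
bounded period with multiplier close enough to the closed unit disk.
The bound is sharp, and ``close enough'' does not depend on the map.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a complex rational map of degree $d\ge 2$. By the
Fatou--Shishikura inequality~\cite{Sh}, it has at most $2d-2$
non-repelling cycles. In this paper we count cycles which are allowed
to be slightly repelling.

The bound $2d-2$ does not survive this change, since a parabolic cycle
splits under perturbation into several cycles with multipliers near
the unit circle. On a compact subset of moduli space one can still
pass to a limit map and count there. Moduli space, however, is not
compact. Along a degenerating sequence, cycles may become indifferent
at many different scales, and no map of degree $d$ records all of
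them. For quadratic maps, Favre and Gong~\cite[Theorem~2]{FG} recently
showed that for every $L$ there is $\eps>0$ such that no map has more
than four repelling cycles of period $\ell\le L$ with multiplier of
modulus less than $(1+\eps)^\ell$. Their proof rests on the
classification of quadratic maps over non-Archimedean
fields~\cite{K1} and, as they point out, it gives no estimate for
$\eps$. To our knowledge, no bound independent of $L$ was known for
$d\ge3$.

Our purpose is to obtain the sharp bound in every degree. Cycles are
counted as sets, and critical values without multiplicity.

\begin{introtheorem}
\label{ithr:uniform}
Given $d\ge2$ and $L\ge1$, there exists $\eps>0$ such that every
rational map of degree $d$ has at most $4d-4$ cycles of period at most
$L$ whose multiplier $\lambda$ satisfies $|\lambda|\le 1+\eps$.
Moreover:
\begin{enumerate}
\item For a map with $s$ critical values, $4d-4$ may be replaced by $2s$.
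\item If $L$ is large in terms of $d$, then $4d-4$ cannot be lowered,
however small $\eps$ is.
\item For the bound $4d-4$ one may take $\eps=\exp(-d^{CdL})$, where
$C$ is an absolute constant.
\end{enumerate}
\end{introtheorem}

Repelling and non-repelling cycles are counted together here. The
dependence of $\eps$ on $L$ cannot be removed
(Section~\ref{sec:examples}).

The factor of two lost with respect to the classical inequality is due
entirely to roots of unity. To make this precise, define the {\sf
weight} of $\lambda\in\C$ by
$$
w(\lambda)=
\begin{cases}
1 & \text{if $\lambda$ is a root of unity},\\
2 & \text{if $|\lambda|\le1$ and $\lambda$ is not a root of unity},\\
0 & \text{if $|\lambda|>1$}.
\end{cases}
$$
The maps in the next statement are not assumed to converge, even up to
conjugacy.

\begin{introtheorem}
\label{ithr:sequence}
Let $f_k$ be a sequence of rational maps of degree $d\ge2$, each with
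at most $s$ critical values. For every $k$, let
$\Gamma_{k,1},\dots,\Gamma_{k,m}$ be distinct cycles of $f_k$, with
periods bounded independently of $k$. If the multiplier of
$\Gamma_{k,i}$ converges to $\lambda_i\in\C$ for each $i$, then
$$w(\lambda_1)+\dots+w(\lambda_m)\le 2s\quad(\le 4d-4).$$
For each $a=0,\dots,2d-2$ there is such a sequence of degree $d$ for
which $a$ of the limits lie in the open unit disk and $4d-4-2a$ of them
are roots of unity.
\end{introtheorem}

For polynomials, which have at most $d$ critical values and a fixed
point of weight $2$ at infinity, this leaves at most $2d-2$ cycles in
the plane. Away from finitely many roots of unity, the classical
bound itself is uniform.

\begin{introtheorem}
\label{ithr:stable}
Given $d\ge2$ and $L\ge1$, there exists a finite set $Z$ of roots of
unity with the following property. For every $\delta>0$ there is
$\eps>0$ such that every rational map of degree $d$ has at most $2d-2$
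cycles of period at most $L$ whose multiplier $\lambda$ satisfies
$|\lambda|\le1+\eps$ and $\operatorname{dist}(\lambda,Z)\ge\delta$.
\end{introtheorem}

All three results come from a statement about a single map. Let $\LL$
be the completed field of Puiseux series over $\C$, with absolute
value $\|\cdot\|$. An element $\lambda$ with $\|\lambda\|\le1$ has a
constant term $\tilde\lambda\in\C$, its {\sf residue}. The {\sf weight
of a cycle} in $\ponel$ with multiplier $\lambda$ is
$w(\tilde\lambda)$ if $\|\lambda\|\le1$, and $0$ otherwise. No bound
on the periods is needed over $\LL$.

\begin{introtheorem}
\label{ithr:puiseux}
Let $\vphi\in\LL(z)$ be a rational map of degree at least $2$ with $s$
critical values. Then the weights of all the cycles of $\vphi$ in
$\ponel$ add up to at most $2s$.
\end{introtheorem}

The proof takes place in the Berkovich line. A cycle with
$\|\lambda\|=1$ lies in a Rivera domain. The boundary points of this
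domain are periodic, and their tangent maps are complex rational maps.
We bound the cycles in the domain by the non-repelling cycles of these
tangent maps, and the latter by critical values of $\vphi$.

Several ingredients are due to others. The structure of Rivera domains
and the formula for their fixed points are
Rivera-Letelier's~\cite{RL}. For quadratic maps,
Kiwi~\cite[Lemma~5.1]{K1} used this formula to produce a parabolic
tangent map, and showed that such a map ties up a critical point.
In~\cite{K2} he related infinite critical orbits of tangent maps to
critical points of $\vphi$ in any degree; our
Proposition~\ref{pro:critical} is a counting version of that argument.
Nie and Pilgrim~\cite{NP} combined the formula with Epstein's
refinement~\cite{E1} of the Fatou--Shishikura inequality, in order to
extend Epstein's boundedness theorem~\cite{E2} to bicritical maps. The
main new step is to average the formula over the iterates of $\vphi$.
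This counts cycles rather than fixed points, and it requires no
classification of the possible domains.

The estimate in Theorem~\ref{ithr:uniform}~(3) comes from quantifier
elimination and is probably far from the truth.

\begin{introquestion}
For fixed $d$, can $\eps$ in Theorem~\ref{ithr:uniform} be taken to be
a constant times a negative power of $L$?
\end{introquestion}

\medskip
The paper is arranged as follows.

Section~\ref{sec:berkovich} fixes notation for the Berkovich line and
locates critical values in balls. Section~\ref{sec:dynamics} states
the theorems of Epstein and Rivera-Letelier on which we rely.

In Section~\ref{sec:critical} we count the critical values attracted
to a periodic orbit (Proposition~\ref{pro:critical}). In
Section~\ref{sec:rivera} we count the cycles in a Rivera domain
(Proposition~\ref{pro:rivera}) and deduce Theorem~\ref{ithr:puiseux}.

Section~\ref{sec:complex} returns to complex maps. It contains the
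proofs of Theorems~\ref{ithr:uniform}, \ref{ithr:sequence}
and~\ref{ithr:stable}, a consequence for other valued fields
(Corollary~\ref{cor:valued}), and two examples.

\section{The Berkovich line over $\LL$}
\label{sec:berkovich}

We recall only what will be used. The background material can be found
in~\cite{BR,Be} and, for the field $\LL$, in~\cite[Section~1]{K1}.

\subsection{Balls and directions}
The field $\LL$ is the completion of an algebraic closure of
$\C((\tau))$. It is algebraically closed, its residue field is $\C$,
and every non-zero integer has absolute value $1$.

The Berkovich line $\berk$ is a compact Hausdorff tree which contains
$\ponel$ among its endpoints. Points of $\ponel$ are called {\sf
classical}. The branch points of the tree are the {\sf type II
points}. The components of $\berk\setminus\{\xi\}$, for $\xi$ of type
II, are the {\sf directions at $\xi$}. They form a copy of $\ponec$,
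and every neighborhood of $\xi$ contains all but finitely many of
them. Viewed as a subset of $\berk$, a direction is an {\sf open ball}
with boundary $\{\xi\}$. Its complement is a {\sf closed ball}. In a
suitable coordinate, any given open ball is $\{\|z\|<1\}$, whose
boundary is the {\sf Gauss point}.

A {\sf basic domain} is an open ball from which finitely many disjoint
closed balls, possibly none, have been removed. Its boundary is a
finite set of type II points.

\subsection{Action of rational maps}
\label{sec:action}
A non-constant $\vphi\in\LL(z)$ acts continuously on $\berk$ and
preserves the set of type II points. At such a point $\xi$ it has a
{\sf tangent map} $T_\xi\vphi$, from the directions at $\xi$ to the
directions at $\vphi(\xi)$. This is a non-constant complex rational
map, and the chain rule holds. If $\vphi$ fixes the Gauss point, then
the tangent map there is the reduction of $\vphi$.

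Let $D$ be a direction at $\xi$ and $D'=T_\xi\vphi(D)$. A thin annulus
in $D$ adjacent to $\xi$ is mapped onto an annulus in $D'$ adjacent to
$\vphi(\xi)$, with degree equal to the local degree of $T_\xi\vphi$ at
$D$. We call $D$ {\sf ramified} if this degree exceeds $1$. We call
$D$ {\sf good} if $\vphi(D)=D'$, and {\sf bad} otherwise. Only
finitely many directions at $\xi$ are ramified or bad.

If $B$ is an open ball, then each component $W$ of $\vphi^{-1}(B)$ is
a basic domain, $\vphi(\partial W)=\partial B$, and $\vphi:W\to B$ has
a well defined degree.

Finally, suppose that $\vphi$ maps $B=\{\|z\|<1\}$ bijectively onto
itself. Then $\vphi(z)=\sum a_iz^i$ on $B$, with $\|a_i\|\le1$ and
$\|a_0\|<\|a_1\|=1$, and $\sum\tilde a_iz^i$ is the Taylor series of
the tangent map at the fixed direction $B$. Consequently:
\begin{equation}
\label{eq:residue}
\text{the residue of $\vphi'(z)$ is the multiplier of
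$T_{\partial B}\vphi$ at $B$, for all classical $z\in B$.}
\end{equation}

\subsection{Counting critical values}
Critical points and critical values are always classical. The
following form of the Riemann--Hurwitz formula is standard in residue
characteristic zero (compare~\cite{Fa}).

\begin{lemma}
\label{lem:hurwitz}
Let $B$ be an open ball and $W$ a component of $\vphi^{-1}(B)$. If $W$
has $b$ boundary points and $\vphi:W\to B$ has degree $e$, then $W$
contains $e+b-2$ critical points, counted with multiplicity.
\end{lemma}

\begin{proof}
Choose coordinates in which $B$ is the open unit ball and $W$ is the
open unit ball minus closed balls with centers $a_2,\dots,a_b$. Put
$a_1=0$. On a thin annulus in $W$ adjacent to the $j$-th boundary
point, $\vphi$ has no zeros or poles. Hence its Laurent series in
$z-a_j$ has a single dominant term, say with exponent $k_j$. Since
$\|\vphi\|$ is less than $1$ on $W$ and tends to $1$ at $\partial W$,
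we have $k_1>0$ and $k_j<0$ for $j\ge2$. In particular $\|k_j\|=1$, so
the dominant term of $\vphi'$ has exponent $k_j-1$.

For a rational function with no poles in $W$, the number of zeros in
$W$ is the outer exponent minus the sum of the inner ones. Thus
$e=k_1-\sum_{j\ge2}k_j$, and the number of zeros of $\vphi'$ is
$(k_1-1)-\sum_{j\ge2}(k_j-1)=e+b-2$.
\end{proof}

\begin{lemma}
\label{lem:values}
Let $D$ be a direction at a type II point $\xi$ and
$D'=T_\xi\vphi(D)$.
\begin{enumerate}
\item If $D$ is ramified, then $D'$ contains a critical value.
\item If $D$ is bad, then $D'$ contains two distinct critical values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset D$ be the component of $\vphi^{-1}(D')$ which contains a
thin annulus adjacent to $\xi$, and let $e,b$ be as in
Lemma~\ref{lem:hurwitz}. If $D$ is ramified, then $e\ge2$, so $W$
contains a critical point. If $D$ is bad, then $W\ne D$, so $b\ge2$
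and $W$ contains at least $e$ critical points counted with
multiplicity. The preimages in $W$ of a single value account for at
most $e-1$ of them.
\end{proof}

\section{Complex cycles and Rivera domains}
\label{sec:dynamics}

\subsection{Cycles of complex maps}
\label{sec:epstein}
Let $R$ be a complex rational map which has degree at least $2$ or is
a M\"obius transformation of infinite order. Consider a cycle of $R$
with period $n$ and multiplier $\rho$. If $\rho$ is a primitive $r$-th
root of unity, then each point of the cycle has multiplicity $\nu r+1$
as a fixed point of $R^{nr}$, for some integer $\nu\ge1$. The
multiplicity is the same for all iterates of $R^{nr}$
(see~\cite[Section~10]{Mi}). If $\rho$ is not a root of unity, we put
$\nu=0$. The {\sf cost} of the cycle is
$$
\gamma=
\begin{cases}
\nu & \text{if $\rho$ is a root of unity},\\
1 & \text{if $0<|\rho|\le1$ and $\rho$ is not a root of unity},\\
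0 & \text{otherwise}.
\end{cases}
$$
Note that $\gamma\ge\nu$ in all cases. We write $\gamma(R)$ for the
total cost of the cycles of $R$.

\begin{theorem}[Epstein~\cite{E1}]
\label{thr:epstein}
If $\deg R\ge2$, then $\gamma(R)$ is at most the number of grand
orbits of $R$ which contain a critical point with infinite forward
orbit.
\end{theorem}

Epstein assigns cost $\nu+1$ to certain parabolic cycles; the weaker
statement above suffices for us. A M\"obius transformation $R$ of
infinite order has either one periodic point, with $\nu=1$, or two,
with multipliers which are not roots of unity. In both cases
$\gamma(R)\le2$.

\subsection{Periodic orbits of type II}
\label{sec:orbits}
From here until the end of Section~\ref{sec:rivera}, $\vphi\in\LL(z)$
has degree at least $2$. We denote its Julia set in $\berk$ by
$J(\vphi)$. The next two theorems are due to Rivera-Letelier
(see~\cite{RL}). We quote them in the form given for $\LL$
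in~\cite[Section~2]{K1}.

\begin{theorem}[{\cite[Theorem~2.1]{K1}}]
\label{thr:indifferent}
Let $\xi\in J(\vphi)$ be a type II point of period $p$. If
$T_\xi\vphi^p$ has degree $1$, then some direction at $\xi$ is bad for
$\vphi^p$ and has infinite orbit under $T_\xi\vphi^p$.
\end{theorem}

Let $\cO\subset J(\vphi)$ be a periodic orbit of type II points, of
period $p$, and let $\xi\in\cO$. By the theorem, $R=T_\xi\vphi^p$ is a
map of the kind considered in Section~\ref{sec:epstein}. The tangent
maps of $\vphi$ define a self-map $T$ of the set of all directions at
points of $\cO$. Cycles of $T$ correspond bijectively to cycles of
$R$. We give a cycle of $T$ the multiplier, the integer $\nu$ and the
cost of the corresponding cycle of $R$. These do not depend on the
choice of $\xi$, and we put $\gamma(\cO)=\gamma(R)$.

\subsection{Rivera domains}
A Fatou component $U$ of period $m$ is a {\sf Rivera domain} if
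$\vphi^m:U\to U$ is a bijection. For $\xi\in\partial U$ we denote by
$D_\xi$ the direction at $\xi$ which contains $U$.

\begin{theorem}[{\cite[Theorems~2.2--2.4]{K1}}]
\label{thr:rivera}
The following statements hold.
\begin{enumerate}
\item A classical periodic point whose multiplier has absolute value
$1$ lies in a Rivera domain.
\item A Rivera domain is a basic domain, and its boundary points are
periodic points in $J(\vphi)$.
\item If $U$ is a Rivera domain fixed by $\vphi$, then the number of
classical fixed points in $U$, counted with multiplicity, is
$$2+\sum_{\xi\in\partial U,\ \vphi(\xi)=\xi}(\eta(\xi)-2),$$
where $\eta(\xi)$ is the multiplicity of $D_\xi$ as a fixed point of
$T_\xi\vphi$.
\end{enumerate}
\end{theorem}

Part (1) follows from the classification of periodic Fatou components:
such a point lies in the Fatou set and cannot lie in an attracting
basin.

\section{Critical values attracted to a periodic orbit}
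\label{sec:critical}

We say that a point is {\sf attracted} to a periodic orbit
$\cO\subset\berk$ if $\cO$ is the set of accumulation points of its
forward orbit. Let $s(\cO)$ be the number of critical values attracted
to $\cO$. A point is attracted to at most one orbit, so the numbers
$s(\cO)$ add up to at most the number of critical values. This section
provides lower bounds for them.

\begin{proposition}
\label{pro:critical}
Let $\cO$ be a periodic orbit of $\vphi$.
\begin{enumerate}
\item If $\cO$ is classical and its multiplier satisfies
$\|\lambda\|<1$, then $s(\cO)\ge1$.
\item If $\cO\subset J(\vphi)$ consists of type II points, then
$s(\cO)\ge\gamma(\cO)$.
\end{enumerate}
\end{proposition}

Part (1) is due to Benedetto, Ingram, Jones and Levy~\cite{BIJL}; we
include the short proof available over $\LL$.

For part (2), let $\cO$ have period $p$ and let $T$ be as in
Section~\ref{sec:orbits}. A {\sf tail} is a grand orbit of $T$ whose
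elements have infinite forward orbit. A direction is {\sf singular} if
it is ramified or bad for $\vphi$, and a tail is {\sf singular} if it
contains a singular direction.

\begin{lemma}
\label{lem:tails}
To the singular tails one can assign pairwise disjoint non-empty sets
of critical values attracted to $\cO$. If no direction at a point of
$\cO$ is ramified, then each of these sets has at least two elements.
\end{lemma}

\begin{proof}
There are finitely many singular directions. Hence each singular tail
contains a singular direction $D$ such that $T^k(D)$ is non-singular
for all $k\ge1$. Assign to the tail the set of critical values in
$D'=T(D)$. By Lemma~\ref{lem:values} this set is non-empty, and it has
at least two elements if $D$ is bad.

Let $v$ be one of these values and let $\xi'\in\cO$ be the boundary
point of $D'$. Every $T^k(D')$ is good, so $\vphi^k(v)\in T^k(D')$ for
all $k\ge0$. The directions $T^{kp}(D')$ are pairwise distinct
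directions at $\xi'$. Therefore $\vphi^{kp}(v)\to\xi'$, and $v$ is
attracted to $\cO$. Moreover, $v$ determines $\xi'$, as this limit, and
then $D'$, as the direction at $\xi'$ containing $v$. So $v$ is
assigned to only one tail.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:critical}]
(1) If $\lambda=0$, then $\cO$ contains a critical value. Suppose that
$\lambda\ne0$ and that no critical value is attracted to $\cO$. Let
$\psi=\vphi^p$, where $p$ is the period. Choose a coordinate in which
$0\in\cO$ and $\infty$ is a periodic point outside $\cO$. Let $B$ be
an open ball about $0$, of radius $r$, so small that all its classical
points are attracted to $\cO$.

The critical values of $\psi^k$ are forward images of those of
$\vphi$, so none of them lies in $B$. By Lemma~\ref{lem:hurwitz}, the
component of $\psi^{-k}(B)$ containing $0$ is an open ball mapped onto
$B$ with degree $1$. It does not contain $\infty$, so its radius is
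$r\|\lambda\|^{-k}$. As $k$ is arbitrary, every point of $\LL$ is
attracted to $\cO$. This is impossible, because $\vphi$ has infinitely
many classical periodic points.

(2) Fix $\xi\in\cO$ and let $R=T_\xi\vphi^p$. Assume first that
$\deg R\ge2$. If $D$ is a critical point of $R$ with infinite orbit,
then by the chain rule one of $D,T(D),\dots,T^{p-1}(D)$ is ramified.
Thus $D$ belongs to a singular tail. Two directions at $\xi$ which lie
in the same tail lie in the same grand orbit of $R$. By
Theorem~\ref{thr:epstein} there are at least $\gamma(\cO)$ singular
tails, and Lemma~\ref{lem:tails} applies.

Now assume that $\deg R=1$. Then no direction is ramified.
Theorem~\ref{thr:indifferent} provides a direction $D$ with infinite
orbit which is bad for $\vphi^p$. One of $D,\dots,T^{p-1}(D)$ must be
bad for $\vphi$, so there is a singular tail. By
Lemma~\ref{lem:tails}, $s(\cO)\ge2\ge\gamma(\cO)$.
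\end{proof}

\section{Cycles in a Rivera domain}
\label{sec:rivera}

Here we bound the weight carried by a Rivera domain by the cost of its
boundary. Section~\ref{sec:boundary} introduces the notation and
states the bound, Section~\ref{sec:count} proves it, and
Section~\ref{sec:proof4} contains the proof of
Theorem~\ref{ithr:puiseux}.

\subsection{Boundary cycles}
\label{sec:boundary}
Let $U$ be a Rivera domain of period $m$ and put $\psi=\vphi^m$. The
classical cycles of $\vphi$ which meet $U$ correspond bijectively to
the classical cycles of $\psi$ in $U$, and the multipliers agree.

Since $\psi(\overline U)=\overline U$ and
$\partial U=\overline U\cap J(\vphi)$ is finite, $\psi$ permutes
$\partial U$. Hence $\psi$ is a homeomorphism of $\overline U$. For
$\xi\in\partial U$, the domain $U$ contains a thin annulus in $D_\xi$
adjacent to $\xi$, and $\psi$ is injective on this annulus. It follows
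that $T_\xi\psi$ sends $D_\xi$ to $D_{\psi(\xi)}$ with local degree
$1$. In particular $D_\xi$ is a periodic direction. We call its cycle
under $T$ a {\sf boundary cycle} of $U$.

The same annulus shows that the direction $D_\xi$ determines $U$. Thus
$T^j(D_\xi)$ can be of the form $D_{\xi'}$ with $\xi'\in\partial U$
only if $m$ divides $j$. We record two consequences.
\begin{itemize}
\item Rivera domains in different orbits have no boundary cycle in
common.
\item The boundary cycles of $U$ correspond bijectively to the orbits
of $\psi$ in $\partial U$. If $\xi$ has period $\ell$ under $\psi$,
then the first return map of $D_\xi$ is $T_\xi\psi^\ell$.
\end{itemize}

Let $h\ge1$ be the number of orbits of $\psi$ in $\partial U$, and let
$\ell_1,\dots,\ell_h$ be their periods. Denote by $\rho_i\ne0$,
$\nu_i$ and $\gamma_i$ the multiplier, the integer $\nu$ and the cost
of the $i$-th boundary cycle. When $\rho_i$ is a root of unity, denote
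its order by $r_i$.

\begin{proposition}
\label{pro:rivera}
The weights of the classical cycles of $\vphi$ which meet $U$ add up
to at most $2(\gamma_1+\dots+\gamma_h)$.
\end{proposition}

\subsection{Number of cycles and their multipliers}
\label{sec:count}
Two lemmas are needed. The first one bounds the number of cycles and
the second one determines their weights.

Let $N_j$ be the number of classical fixed points of $\psi^j$ in $U$,
counted with multiplicity. We apply Theorem~\ref{thr:rivera}~(3) to
$\psi^j$. The points of the $i$-th boundary orbit are fixed if and
only if $\ell_i$ divides $j$. In that case $\eta=\nu_ir_i+1$ if
$\nu_i>0$ and $\ell_ir_i$ divides $j$, and $\eta=1$ otherwise.
Therefore
\begin{equation}
\label{eq:fixed}
N_j=2-\sum_{\ell_i\mid j}\ell_i
+\sum_{\nu_i>0,\ \ell_ir_i\mid j}\nu_i\,\ell_ir_i .
\end{equation}

\begin{lemma}
\label{lem:average}
The map $\psi$ has at most $2-h+\nu_1+\dots+\nu_h$ classical cycles in
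$U$.
\end{lemma}

\begin{proof}
Take $c$ distinct cycles of $\psi$ in $U$. Let $k$ be a common
multiple of their periods and of all the numbers $\ell_i$ and
$\ell_ir_i$ in~\eqref{eq:fixed}. A cycle of period $n$ contributes at
least $n$ to $N_j$ for each of the $k/n$ multiples $j$ of $n$ between
$1$ and $k$. Hence
$$c\le\frac1k\sum_{j=1}^kN_j .$$
In~\eqref{eq:fixed}, the term $\ell_i$ occurs for $k/\ell_i$ values of
$j$, and the term $\nu_i\ell_ir_i$ for $k/(\ell_ir_i)$ values. So the
average equals $2-h+\sum\nu_i$.
\end{proof}

\begin{lemma}
\label{lem:multiplier}
Let $x\in U$ be a classical point of period $n$ under $\psi$, with
multiplier $\lambda$. Then $\|\lambda\|=1$, and:
\begin{enumerate}
\item If $U$ is a ball, then $\tilde\lambda=\rho_1^n$.
\item If $U$ is not a ball, then $\tilde\lambda$ is a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is~\eqref{eq:residue} applied to $\psi^n$.

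For (2), let $\chi$ be an iterate of $\psi$ which fixes $x$ and every
point of $\partial U$. The convex hull of $\partial U$ is a finite
tree whose set of endpoints is $\partial U$. Let $\zeta$ be the point
where the path from $x$ first meets this tree. Then $\zeta\in U$, and
$\zeta$ lies between two boundary points $\xi,\xi'$. The points $x$,
$\xi$ and $\xi'$ lie in three different directions at $\zeta$, so
$\zeta$ has type II. The direction $B$ containing $x$ misses
$\partial U$, so $B\subset U$.

Now $\chi$ is a homeomorphism of $\overline U$ fixing $x$, $\xi$ and
$\xi'$. Hence it fixes $\zeta$ and the three directions, and it maps
$B$ bijectively onto itself. As $\chi$ is injective near $\zeta$, the
tangent map $T_\zeta\chi$ has degree $1$. Having three fixed points,
it is the identity. By~\eqref{eq:residue}, the multiplier of $\chi$ at
$x$ has residue $1$. This multiplier is a power of $\lambda$.
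\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rivera}]
Suppose first that $U$ is a ball and $\rho_1$ is not a root of unity.
Then $h=\ell_1=1$ and $\nu_1=0$. By Lemma~\ref{lem:average} there is
at most one cycle in $U$, and it is a fixed point of $\psi$ because
$N_1=1$. By Lemma~\ref{lem:multiplier} its weight is
$w(\rho_1)=2\gamma_1$.

In all the remaining cases, Lemma~\ref{lem:multiplier} shows that
every cycle in $U$ has weight $1$. In view of Lemma~\ref{lem:average}
and of $\nu_i\le\gamma_i$, it is enough to prove that
$$2-h+\sum\nu_i\le2\sum\nu_i .$$
This can fail only if $h=1$ and $\nu_1=0$. Then $\rho_1$ is not a root
of unity, so $U$ is not a ball and $\ell_1\ge2$.
Formula~\eqref{eq:fixed} gives $N_1=2$ and $N_{\ell_1}=2-\ell_1\le0$.
This is a contradiction, since a fixed point of $\psi$ is also fixed
by $\psi^{\ell_1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{ithr:puiseux}}
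\label{sec:proof4}

\begin{proof}
A cycle $\Gamma$ of positive weight has $\|\lambda\|<1$ or
$\|\lambda\|=1$. In the first case its weight is $2$, which is at most
$2s(\Gamma)$ by Proposition~\ref{pro:critical}~(1).

In the second case $\Gamma$ meets a Rivera domain, by
Theorem~\ref{thr:rivera}. Apply Proposition~\ref{pro:rivera} to one
domain in each orbit of Rivera domains. No boundary cycle is used
twice, and each of them is a cycle of directions over a periodic orbit
$\cO\subset J(\vphi)$ of type II points. Hence the total weight of the
cycles with $\|\lambda\|=1$ is at most $2\sum_\cO\gamma(\cO)$. By
Proposition~\ref{pro:critical}~(2), this is at most $2\sum_\cO s(\cO)$.

Each critical value is attracted to at most one of the orbits $\Gamma$
and $\cO$ involved. So the total weight is at most $2s$.
\end{proof}

\section{Complex rational maps}
\label{sec:complex}

It remains to transfer Theorem~\ref{ithr:puiseux} to $\C$. This is
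done in Section~\ref{sec:tuples}. Sharpness and the explicit value of
$\eps$ are treated in Sections~\ref{sec:sharp}
and~\ref{sec:explicit}, and the proofs of the remaining theorems are
assembled in Section~\ref{sec:proofs}.

\subsection{The set of multiplier tuples}
\label{sec:tuples}
Fix $d\ge2$, an integer $s$, and periods $\bn=(n_1,\dots,n_m)$. Let
$X_s(\bn)$ consist of the points
$(f,z_1,\dots,z_m)\in\Rat_d\times(\ponec)^m$ such that $f$ has at most
$s$ critical values, $z_i$ has exact period $n_i$, and the cycles of
the $z_i$ are pairwise distinct. The multipliers define a regular map
$\mu:X_s(\bn)\to\C^m$. We denote its image by $\Lambda_s(\bn)$, and we
omit $s$ when $s=2d-2$.

The sets $X_s(\bn)$ and $\Lambda_s(\bn)$ are constructible and defined
over $\Q$. In particular, the Euclidean closure
$\overline{\Lambda_s(\bn)}$ coincides with the Zariski closure.

\begin{proposition}
\label{pro:closure}
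If $(\lambda_1,\dots,\lambda_m)\in\overline{\Lambda_s(\bn)}$, then
$w(\lambda_1)+\dots+w(\lambda_m)\le2s$.
\end{proposition}

\begin{proof}
Write $\lambda=(\lambda_1,\dots,\lambda_m)$. There is an irreducible
locally closed $X\subset X_s(\bn)$ such that $\lambda$ lies in the
closure of $\mu(X)$. Embed $X$ in a projective space $\mathbb P$, and
let $Y$ be the closure of the graph of $\mu|_X$ in
$\mathbb P\times\C^m$. The projection $Y\to\C^m$ is proper, so some
$y\in Y$ lies over $\lambda$. The graph is a dense Zariski open subset
of $Y$. Hence there is a holomorphic germ $\tau\mapsto y(\tau)\in Y$
with $y(0)=y$ which lies in the graph for small $\tau\ne0$.

Expand this germ in Laurent series. We obtain a map $\vphi\in\LL(z)$
of degree $d$, with at most $s$ critical values, and $m$ distinct
cycles of $\vphi$ whose multipliers lie in $\C[[\tau]]$ and have
residues $\lambda_1,\dots,\lambda_m$. Now apply
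Theorem~\ref{ithr:puiseux}.
\end{proof}

\subsection{Sharpness}
\label{sec:sharp}

\begin{lemma}
\label{lem:sharp}
For $0\le a\le2d-2$, there is a sequence of maps of degree $d$ with
$4d-4-a$ distinct cycles of bounded period, such that $a$ of the
multipliers converge to points of the open unit disk and the others
converge to roots of unity.
\end{lemma}

\begin{proof}
By a theorem of McMullen~\cite[Corollary~2.3]{Mc}, outside the
flexible Latt\`es families the multipliers of the cycles determine a
conjugacy class up to finitely many choices. Moduli space has
dimension $2d-2$, so the generic map of degree $d$ has $2d-2$ cycles
whose multipliers are algebraically independent over $\C$. If $\bn$ is
the list of their periods, then $\Lambda(\bn)$ is Zariski dense in
$\C^{2d-2}$. Being constructible, it contains a non-empty Zariski open
set. A product of infinite subsets of $\C$ is Zariski dense. Hence
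some $f\in\Rat_d$ has $a$ attracting cycles and $2d-2-a$ further
cycles whose multipliers are roots of unity other than $1$. All these
cycles persist under perturbation.

Choose $f_k\to f$ such that no multiplier of $f_k$ is a root of unity.
This is possible because the excluded maps form a countable union of
algebraic subsets of $\Rat_d$, none of which contains $z^d$. Let $x$
belong to one of the parabolic cycles, with period $n$ and multiplier
of order $r$. Then $x$ is a multiple fixed point of $f^{nr}$, while
all fixed points of $f_k^{nr}$ are simple. So $f_k$ has, besides the
continuation of this cycle, a second cycle which converges to it and
whose period divides $nr$. The derivative of $f_k^{nr}$ along the
second cycle tends to $1$. After passing to a subsequence, its
multiplier tends to a root of unity. Altogether we obtain
$a+2(2d-2-a)$ cycles.
\end{proof}

\subsection{An explicit constant}
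\label{sec:explicit}
We use quantifier elimination in the following
form~\cite[Theorem~14.16]{BPR}. Suppose that $S\subset\mathbb R$ is
defined by a formula with $k$ existentially quantified real variables
and integer polynomials of degree at most $\Delta\ge2$ and bit size at
most $\beta$. Then $S$ is defined by sign conditions on finitely many
integer polynomials in one variable, of bit size at most
$\beta\Delta^{O(k)}$.

\begin{lemma}
\label{lem:explicit}
Let $m=4d-3$ and $n_1,\dots,n_m\le L$. Let $S$ be the set of $t\ge0$
such that some $\lambda\in\Lambda(\bn)$ satisfies
$|\lambda_i|^2\le1+t$ for all $i$. If $S\neq\emptyset$, then
$\inf S\ge\exp(-d^{O(dL)})$.
\end{lemma}

\begin{proof}
If $\inf S=0$, then $\overline{\Lambda(\bn)}$ meets the closed unit
polydisk. A point of the intersection has total weight at least $m$,
contrary to Proposition~\ref{pro:closure}. Thus $\inf S>0$.

After a conjugation, the cycles under consideration avoid $\infty$.
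Take as variables the real and imaginary parts of the coefficients of
$f$ and of $z_1,\dots,z_m$. There are $O(d)$ of them. For $j\le L$,
the numerator and the denominator of $f^j$ are integer polynomials in
$z$ and in the coefficients of $f$, with degree and bit size at most
$d^{O(L)}$. After clearing denominators, the same bounds hold for the
conditions that the resultant is non-zero, that the cycles are finite,
distinct and of the given periods, and that $|\lambda_i|^2\le1+t$.

Therefore $\inf S$ is a root of a non-zero integer polynomial of bit
size at most $\beta'=d^{O(dL)}$. A non-zero root of such a polynomial
has modulus at least $(1+2^{\beta'})^{-1}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{ithr:uniform},
\ref{ithr:sequence} and~\ref{ithr:stable}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{ithr:sequence}]
Along a subsequence the list $\bn$ of periods is constant, and then
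$(\lambda_1,\dots,\lambda_m)\in\overline{\Lambda_s(\bn)}$. The
inequality is Proposition~\ref{pro:closure}. The last assertion is
Lemma~\ref{lem:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithr:uniform}]
Since $s\le2d-2$, the main assertion follows from (1). If (1) fails
for every $\eps$, then for each $k$ some map of degree $d$, with $s_k$
critical values, has $2s_k+1$ cycles of period at most $L$ with
$|\lambda|\le1+1/k$. Pass to a subsequence on which $s_k=s$ is
constant and the multipliers converge. Each limit has weight at least
$1$, which contradicts Theorem~\ref{ithr:sequence}.

Part (2) is the case $a=0$ of Lemma~\ref{lem:sharp}. Part (3) follows
from Lemma~\ref{lem:explicit}, because any $\eps$ with
$(1+\eps)^2<1+\inf S$ for all choices of $\bn$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithr:stable}]
Let $m=2d-1$. For each $\bn$ with entries at most $L$, let $K(\bn)$ be
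the intersection of $\overline{\Lambda(\bn)}$ with the closed unit
polydisk. By Proposition~\ref{pro:closure}, every point of $K(\bn)$
has a coordinate which is a root of unity.

The set $K(\bn)$ is semi-algebraic, so it is a finite union of
connected real analytic submanifolds~\cite[Section~2.9]{BCR}. Each of
these is covered by the countably many closed sets
$\{\lambda_i=\omega\}$, where $\omega$ is a root of unity. By Baire's
theorem, one of these sets has interior in the submanifold, and by
analyticity it contains the whole submanifold. Choose one such
$\omega$ for each submanifold and each $\bn$, and let $Z$ consist of
these numbers together with $1$. Then $Z$ is finite, and every point
of every $K(\bn)$ has a coordinate in $Z$.

If no $\eps$ worked for a given $\delta$, a limit of tuples of
multipliers would be a point of some $K(\bn)$ with all its coordinates
at distance at least $\delta$ from $Z$. This is impossible.
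\end{proof}

\subsection{Other valued fields}
Proposition~\ref{pro:closure} concerns an algebraic set defined over
$\Q$. It therefore has a counterpart over every valued field of large
residue characteristic.

\begin{corollary}
\label{cor:valued}
Given $d\ge2$ and $L\ge1$, there exists $p_0$ with the following
property. Let $F$ be an algebraically closed non-Archimedean field
whose residue characteristic is $0$ or greater than $p_0$, and let
$\vphi\in F(z)$ have degree $d$. Among the cycles of period at most
$L$, let $a$ be the number with $\|\lambda\|<1$, and let $b$ be the
number with $\|\lambda^r-1\|<1$ for some $1\le r\le L$. Then
$2a+b\le4d-4$.
\end{corollary}

\begin{proof}
A violation of the inequality is witnessed by at most $4d-3$ cycles,
so only finitely many lists $\bn$ of periods need to be considered.
Fix one. Let $E\subset\C^m$ be the finite set of tuples of total
weight greater than $4d-4$ whose entries are $0$ or roots of unity of
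order at most $L$. By Proposition~\ref{pro:closure}, $E$ misses
$\overline{\Lambda(\bn)}$. Hence some polynomial $P$ with integer
coefficients vanishes on $\Lambda(\bn)$ and at no point of $E$. By the
Lefschetz principle, $P$ also vanishes on the corresponding tuples of
multipliers over any algebraically closed field of characteristic $0$
or of large characteristic.

Let $\zeta$ be a primitive root of unity of order $L!$, and take
$p_0\ge L$. The residues of a violating tuple are the image of some
$e\in E$ under a ring homomorphism from $\Z[\zeta]$ to the residue
field. This homomorphism kills $P(e)$, and hence its norm, which is a
non-zero integer. It suffices to choose $p_0$ larger than the absolute
values of all these norms.
\end{proof}

\subsection{Examples}
\label{sec:examples}
The first example is an extremal case of Theorem~\ref{ithr:puiseux}
with no limit in moduli space. Let $\omega$ have modulus $1$ and
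infinite order, and consider
$$\vphi(z)=z\,\frac{z+\alpha}{\beta z+1},\qquad
\alpha=\omega(1+\tau),\quad\beta=\omega^{-1}(1+\tau).$$
The fixed points $0$ and $\infty$ have multipliers $\alpha$ and
$\beta$, so their weights add up to $4$. For small $\tau>0$ both are
repelling, and the third fixed point has multiplier
$(2-\alpha-\beta)/(1-\alpha\beta)$, which tends to infinity. The
tangent map at the Gauss point is $z\mapsto\omega z$. It has no
critical points, yet its total cost is $2$. The two critical values
which pay for it come from the bad direction $z=-\omega$, as in
Lemma~\ref{lem:values}~(2).

The second example shows that $\eps$ must depend on $L$. In the family
$z^d+c$ no cycle is persistently indifferent, since $z^d$ has no
indifferent cycle. Start from a parameter with an irrationally
indifferent cycle. An arbitrarily small change of $c$ turns its
multiplier into a root of unity other than $1$. A cycle of larger
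period bifurcates there, with a non-constant multiplier close to $1$.
A further arbitrarily small change makes this new cycle irrationally
indifferent. Repeating these two steps, we obtain polynomials of
degree $d$ with any prescribed number of cycles whose multipliers are
as close to the unit circle as we wish.

\begin{thebibliography}{BIJL14}

\bibitem[BR10]{BR}
M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the
Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math.
Soc., 2010.

\bibitem[BPR06]{BPR}
S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real algebraic
geometry}, 2nd ed., Springer, 2006.

\bibitem[Ben19]{Be}
R.~L.~Benedetto, \emph{Dynamics in one non-archimedean variable},
Grad. Stud. Math. 198, Amer. Math. Soc., 2019.

\bibitem[BIJL14]{BIJL}
R.~L.~Benedetto, P.~Ingram, R.~Jones and A.~Levy, \emph{Attracting
cycles in $p$-adic dynamics and height bounds for postcritically
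finite maps}, Duke Math. J. \textbf{163} (2014), 2325--2356.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem[Eps99]{E1}
A.~L.~Epstein, \emph{Infinitesimal Thurston rigidity and the
Fatou--Shishikura inequality}, Stony Brook IMS Preprint 1999/1,
arXiv:math/9902158.

\bibitem[Eps00]{E2}
A.~L.~Epstein, \emph{Bounded hyperbolic components of quadratic
rational maps}, Ergodic Theory Dynam. Systems \textbf{20} (2000),
727--748.

\bibitem[Fab13]{Fa}
X.~Faber, \emph{Topology and geometry of the Berkovich ramification
locus for rational functions, I}, Manuscripta Math. \textbf{142}
(2013), 439--474.

\bibitem[FG26]{FG}
C.~Favre and C.~Gong, \emph{Generalized rescaling limits of a sequence
of rational maps}, arXiv:2605.10131.

\bibitem[Kiw14]{K1}
J.~Kiwi, \emph{Puiseux series dynamics of quadratic rational maps},
Israel J. Math. \textbf{201} (2014), 631--700.

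\bibitem[Kiw15]{K2}
J.~Kiwi, \emph{Rescaling limits of complex rational maps}, Duke Math.
J. \textbf{164} (2015), 1437--1470.

\bibitem[McM87]{Mc}
C.~McMullen, \emph{Families of rational maps and iterative
root-finding algorithms}, Ann. of Math. \textbf{125} (1987), 467--493.

\bibitem[Mil06]{Mi}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton
Univ. Press, 2006.

\bibitem[NP22]{NP}
H.~Nie and K.~M.~Pilgrim, \emph{Bounded hyperbolic components of
bicritical rational maps}, J. Mod. Dyn. \textbf{18} (2022), 533--553.

\bibitem[RL03]{RL}
J.~Rivera-Letelier, \emph{Dynamique des fonctions rationnelles sur des
corps locaux}, Ast\'erisque \textbf{287} (2003), 147--230.

\bibitem[Shi87]{Sh}
M.~Shishikura, \emph{On the quasiconformal surgery of rational
functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 1--29.

\end{thebibliography}

\end{document}
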